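\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{restate}[1]{\begin{trivlist}\item{\bf #1.}}{\end{trivlist}}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\ER}{\hat{\mathbb{R}}}
\newcommand{\bnd}{\mathsf{bnd}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\cond}[3]{#1\Rightarrow #2\diamond #3}
\newcommand{\conda}[3]{#1\rightarrow #2\diamond #3}
\newcommand{\condx}[3]{#1\rhd #2\diamond #3}
\newcommand{\eqinf}{\mathit{eq}_{\infty}}
\newcommand{\eqninf}{\mathit{eq}_{-\infty}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Sol}{\mathit{Sol}}

\title{\bf A Short Proof of Fixed-point Elimination\\ for Real Equation Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
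\maketitle

\begin{abstract}\noindent
A Real Equation System (RES) is a sequence of least and greatest fixed-point
equations over the extended reals. Such systems can be solved by substitution
thanks to a theorem of Groote and Willemse, which gives explicit formulas that
remove the bound variable from the right-hand side of an equation. We give a
short, self-contained proof of this theorem, for the same formulas and the same
equivalence. One observation about functions that switch between two branches
accounts for all formulas for the conditional operators. The other formulas are
read off from a set of pre- or post-fixed points. We also show that normal forms
can be avoided if a different formula is acceptable: once lines are replaced by
steps, ordinary fixed-point iteration terminates.
\end{abstract}

\section{Introduction}
Whether a finite transition system satisfies a formula of the modal mu-calculus
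can be decided by solving a Boolean Equation System (BES). One method for this is
Gau\ss-elimination \cite{Mader95}, which alternates between solving one equation
and substituting the result in the others. Over the booleans the first step is
easy: the bound variable is replaced by \textit{false} in a minimal, and by
\textit{true} in a maximal fixed-point equation.

To evaluate formulas whose outcome is a probability, a duration or a reward, Groote
and Willemse \cite{GW23} moved from the booleans to $\Real\cup\{-\infty,\infty\}$.
In their \textit{Real Equation Systems} (\textit{RESs}) the first step is the hard
one. Their main result, \cite[Theorem 4.1]{GW23}, states that each equation
$\sigma X=e$ is equivalent to $\sigma X=\Sol^\sigma_{X=e}$, for an explicitly
defined expression $\Sol^\sigma_{X=e}$ in which $X$ does not occur. There are six
defining formulas, and the proof checks each in two directions, by means of two
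auxiliary criteria for equivalence. The conditional operators alone give rise to
sixteen cases.

An example shows why these cases have a common explanation. Consider
\[
\mu X=\left\{\begin{array}{ll}
(\frac12X+2)\vee 0&\textrm{if }X\leq 3,\\[2pt]
(\frac12X+5)\vee 0&\textrm{if }X>3,
\end{array}\right.
\]
where $\vee$ is the maximum. The lower branch has least fixed-point $4$, so the
solution is at least $4$. From there on only the upper branch applies, so the
solution is the least fixed-point of that branch, which is $10$. Had the threshold
been $6$, the lower branch would still apply at $4$, and the solution would be $4$.
A single evaluation of the guard thus decides between the branches, whatever their
shape.

This paper proves the theorem of Groote and Willemse in full, using no result other
than Tarski's fixed-point theorem. The observation above, Lemma~\ref{la:switch},
replaces the sixteen cases. The two criteria disappear, as we compute fixed-points
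as numbers and turn to equation systems only at the end. The table of algebraic laws
behind the normal forms of \cite{GW23} is replaced by the fact that monotonic
functions on a total order preserve minimum and maximum. This fact also settles a
point that \cite{GW23} passes over, namely that the recursion defining $\Sol$ can
be made to terminate. The proof is independent of Section~\ref{sec:iteration},
where we obtain another expression for the solution by a still shorter argument.

The closest earlier work is of course \cite{GW23}, which contains the only earlier
proof known to us. The definitions, the formulas for $\Sol$ and the distinction
between flat and steep lines are taken from there. Lemmas \ref{la:simple}
and~\ref{la:context} and property (\ref{eq:lattice}) have counterparts there too,
and are proven anew. The argument for Lemma~\ref{la:context} is the usual one for
the diagonal rule of the fixed-point calculus, see \cite{AN01} and
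\cite[Lemma 2.1]{NP24}. Lemma~\ref{la:distr} is a form of Shannon expansion, and
Lemma~\ref{la:switch} is so elementary that it may well be folklore.

Fixed-points have been eliminated in other settings as well. Mio and Simpson
\cite{MS17} evaluate terms of the {\L}ukasiewicz $\mu$-calculus by quantifier
elimination, and by iterating through linear pieces. They obtain systems of
conditioned linear expressions, whereas we must stay within a syntax of monotonic
operators. In intuitionistic propositional logic, fixed-points are reached by
finitely many substitutions \cite{Ruitenburg84,GGS16}, and \cite{GGS16} also
exchanges functions for others with the same pre-fixed points.
Section~\ref{sec:iteration} uses both ideas. Appendix~\ref{sec:proofs} contains the
proofs.

\section{Expressions and their normal forms}
Let $\ER=\Real\cup\{-\infty,\infty\}$, with the usual total order. Following
\cite{GW23}, expressions are given by
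\[
e~::=~X\mid d\mid c{\cdot}e\mid e+e\mid e\wedge e\mid e\vee e\mid
\cond{e}{e}{e}\mid\conda{e}{e}{e}\mid\eqinf(e)\mid\eqninf(e)
\]
where $X$ is a variable, $d\in\ER$ and $c\in\Real_{>0}$. The operators $\wedge$ and
$\vee$ denote minimum and maximum, with $\infty$ as the empty minimum and $-\infty$
as the empty maximum. Arithmetic is as usual, with the convention that
$-\infty+\infty=\infty+-\infty=\infty$. We have $\eqinf(a)=a+-\infty$, which is
$\infty$ if $a=\infty$ and $-\infty$ otherwise. The value $\eqninf(a)$ is $-\infty$
if $a=-\infty$ and $\infty$ otherwise. The two \textit{conditionals}, with
\textit{guard} $a_1$, are
\[
\cond{a_1}{a_2}{a_3}=\left\{\begin{array}{ll}
a_2\wedge a_3&\textrm{if }a_1\leq0,\\ a_3&\textrm{if }a_1>0,\end{array}\right.
\qquad\quad
\conda{a_1}{a_2}{a_3}=\left\{\begin{array}{ll}
a_2&\textrm{if }a_1<0,\\ a_2\vee a_3&\textrm{if }a_1\geq0.\end{array}\right.
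\]
We write $\rhd$ for either arrow. Each operator is monotonic in each argument.

A \textit{valuation} $\eta$ maps variables to $\ER$, and $\eta(e)$ is the resulting
value of $e$. Expressions are \textit{equal} if they have the same value under all
valuations. We use $\eta[X:=r]$ for an updated valuation, $e[X:=e']$ for
substitution, and $\occ(e)$ for the set of variables in $e$.

The following lemma lets us move $\wedge$, $\vee$ and the conditionals outwards
through any operator.
\begin{lemma}\label{la:distr}
For every expression $C[\,\cdot\,]$ with exactly one hole,
\[
\begin{array}{c}
C[e_2\wedge e_3]=C[e_2]\wedge C[e_3],\qquad C[e_2\vee e_3]=C[e_2]\vee C[e_3],\\[2pt]
C[\condx{e_1}{e_2}{e_3}]=\condx{e_1}{C[e_2]}{C[e_3]}.
\end{array}
\]
\end{lemma}

\begin{definition}
An expression is \textit{linear} if it has the shape
$\sum_{Y\in V}c_Y{\cdot}Y+\sum_{Y\in V'}\eqninf(Y)+d$ for finite sets of variables
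$V$ and $V'$. A \textit{simple conjunctive normal form} is a conjunction of
disjunctions of linear expressions. A \textit{conjunctive normal form} is either a
simple one, or has the shape $\condx{e_1}{e_2}{e_3}$ where $e_1,e_2,e_3$ are
conjunctive normal forms and $e_1$ is simple. \textit{Disjunctive} normal forms are
defined in the same way from disjunctions of conjunctions.
\end{definition}

\begin{lemma}\label{la:simple}
An expression without conditionals is equal to a simple conjunctive normal form and
to a simple disjunctive normal form.
\end{lemma}

\section{Real equation systems and equivalence}
For $F:\ER\to\ER$, we call $r$ a \textit{pre-fixed point} if $F(r)\leq r$ and a
\textit{post-fixed point} if $F(r)\geq r$. Let $\mu F$ be the infimum of the
pre-fixed points and $\nu F$ the supremum of the post-fixed points, and let
$\sigma$ range over $\mu$ and $\nu$. Clearly, $F\leq G$ implies
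$\sigma F\leq\sigma G$. Tarski's theorem \cite{Tarski55} says that for monotonic $F$
both $\mu F$ and $\nu F$ are fixed-points of $F$.

As the order is total, $r$ is a pre-fixed point of $F\wedge G$ iff it is one of $F$
or of $G$. This and its dual give
\begin{equation}\label{eq:lattice}
\mu(F\wedge G)=\mu F\wedge\mu G,\qquad\nu(F\vee G)=\nu F\vee\nu G.
\end{equation}

\begin{definition}\label{def:res}
A RES $\mathcal{E}$ is a finite sequence of equations
$\sigma_1X_1{=}e_1,\ldots,\sigma_nX_n{=}e_n$, and
$\bnd(\mathcal{E})=\{X_1,\ldots,X_n\}$. Its solution under $\eta$ is the valuation
$\sem{\mathcal{E}}\eta$, which is $\eta$ for the empty sequence, and otherwise
\[
\sem{\sigma X{=}e,\mathcal{F}}\eta=\sem{\mathcal{F}}(\eta[X:=\sigma A])
\quad\textrm{where}\quad A(r)=\big(\sem{\mathcal{F}}(\eta[X:=r])\big)(e).
\]
We write $\mathcal{E}\equiv\mathcal{E}'$ if
$\sem{\mathcal{E},\mathcal{F}}\eta=\sem{\mathcal{E}',\mathcal{F}}\eta$ for all
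$\eta$ and all $\mathcal{F}$ that bind no variable of
$\bnd(\mathcal{E})\cup\bnd(\mathcal{E}')$.
\end{definition}

The next definition and lemma reduce this equivalence to the calculation of one
number. From here on $X$ is fixed, and $e_\eta$ denotes the monotonic function
$r\mapsto\eta[X:=r](e)$.
\begin{definition}
An expression $s$ \textit{solves} $\sigma X=e$ if $X\notin\occ(s)$ and
$\eta(s)=\sigma e_\eta$ for all valuations $\eta$.
\end{definition}
\begin{lemma}\label{la:context}
If $s$ solves $\sigma X=e$, then $\sigma X=e~\equiv~\sigma X=s$.
\end{lemma}

\section{Solving a single equation}\label{sec:single}
We recall the definition of $\Sol^\sigma_{X=e}$ from \cite{GW23}. First, $e$ is
replaced by an equal normal form, conjunctive if $\sigma=\mu$ and disjunctive if
$\sigma=\nu$.

Suppose that this normal form is simple. For $\mu$ it is a conjunction of
\textit{clauses} $m\vee\bigvee_{j\in J}\ell_j$, and for $\nu$ a disjunction of
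clauses $m\wedge\bigwedge_{j\in J}\ell_j$, where
\[
\ell_j=c_j{\cdot}X+c'_j{\cdot}\eqninf(X)+f_j
\]
and $X$ does not occur in $m$ or $f_j$. Here $c_j\geq0$ and $c'_j\in\{0,1\}$ are not
both $0$. Throughout, a summand with coefficient $0$ is left out. The expression
$\Sol^\mu_{X=e}$ is the conjunction, over all clauses, of
\begin{equation}\label{eq:mu}
\begin{array}{l}
\cond{\eqinf(\bigvee_{j\in J}f_j)}
 {\big(\cond{\eqninf(m)}{-\infty}{(\cond{T[X:=U]}{U}{\infty})}\big)}{\infty},
 \quad\textrm{where}\\[6pt]
\displaystyle U=m\vee\bigvee_{j\mid c_j<1}\tfrac{1}{1-c_j}{\cdot}f_j,\qquad
T=\bigvee_{j\mid c_j\geq1}(f_j+(c_j-1){\cdot}X)\vee\bigvee_{j\mid c'_j=1}\infty.
\end{array}
\end{equation}
The expression $\Sol^\nu_{X=e}$ is the disjunction, over all clauses,
of\footnote{Formula (4) in the arXiv version of \cite{GW23} has a misplaced bracket
in $f_j+(c_j-1){\cdot}U$. We follow the form in its appendix.}
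\begin{equation}\label{eq:nu}
\begin{array}{l}
\cond{\eqinf(m)}{(\conda{T[X:=U]}{-\infty}{U})}{\infty},\quad\textrm{where}\\[6pt]
\displaystyle U=m\wedge\bigwedge_{j\mid c_j<1,\,c'_j=0}\tfrac{1}{1-c_j}{\cdot}f_j,
\qquad T=\bigwedge_{j\mid c_j\geq1,\,c'_j=0}(f_j+(c_j-1){\cdot}X).
\end{array}
\end{equation}

Both formulas come from rearranging an inequality. For $r\in\Real$, $f\in\ER$ and
$\lessgtr$ either $\leq$ or $\geq$,
\begin{equation}\label{eq:line}
cr+f\lessgtr r\quad\textrm{iff}\quad
\left\{\begin{array}{ll}
\frac{1}{1-c}f\lessgtr r&\textrm{if }0\leq c<1,\\[2pt]
f+(c-1)r\lessgtr0&\textrm{if }c\geq1.
\end{array}\right.
\end{equation}
So the flat lines, those with $c<1$, bound the real pre-fixed points of a
$\mu$-clause from below by $U$. The steep lines impose the condition $T\leq0$, which
is easiest to meet at $U$ itself. Hence $U$ is the only real candidate. The outer
conditionals deal with the infinite values.
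\begin{lemma}\label{la:clause}
Expression (\ref{eq:mu}) solves $\mu X=m\vee\bigvee_{j\in J}\ell_j$, and expression
(\ref{eq:nu}) solves $\nu X=m\wedge\bigwedge_{j\in J}\ell_j$.
\end{lemma}

Now suppose that the normal form is $\condx{e_1}{e_2}{e_3}$. Write $S_2$, $S_3$,
$S_\wedge$ and $S_\vee$ for $\Sol^\sigma_{X=g}$ with $g$ equal to $e_2$, $e_3$,
$e_2\wedge e_3$ and $e_2\vee e_3$, respectively. Then $\Sol^\sigma_{X=e}$ is given by
\begin{equation}\label{eq:cond}
\begin{array}{c|ll}
&\cond{e_1}{e_2}{e_3}&\conda{e_1}{e_2}{e_3}\\\hline
\mu&\cond{e_1[X:=S_2\wedge S_3]}{S_2}{S_3}\quad&\conda{e_1[X:=S_2]}{S_2}{S_\vee}\\
\nu&\cond{e_1[X:=S_3]}{S_\wedge}{S_3}&\conda{e_1[X:=S_2\vee S_3]}{S_2}{S_3}
\end{array}
\end{equation}
These four formulas are instances of the following lemma. A set $P\subseteq\ER$ is
\textit{upward closed} if $r\in P$ and $r\leq r'$ imply $r'\in P$.
\begin{lemma}\label{la:switch}
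Let $L\leq H$ be monotonic functions on $\ER$ and let $P$ be upward closed. Let $F$
coincide with $H$ on $P$ and with $L$ outside $P$. Then
\[
\mu F=\left\{\begin{array}{ll}\mu L&\textrm{if }\mu L\notin P,\\
\mu H&\textrm{if }\mu L\in P,\end{array}\right.\qquad\quad
\nu F=\left\{\begin{array}{ll}\nu L&\textrm{if }\nu H\notin P,\\
\nu H&\textrm{if }\nu H\in P.\end{array}\right.
\]
\end{lemma}

The recursion in (\ref{eq:cond}) needs some care, because $e_2\wedge e_3$ and
$e_2\vee e_3$ must be normalised again. If $e_2$ and $e_3$ have one conditional
each, then $\cond{e_1}{e_2}{e_3}$ is a tree of three conditionals. Distributing
$e_3$ over the branches of $e_2$ turns $e_2\wedge e_3$ into a tree of that same
shape, so a naive evaluation of $S_\wedge$ does not end. We therefore include
termination in the theorem.
\begin{theorem}\label{tm:main}
Let $\sigma$ be a fixed-point symbol, $X$ a variable and $e$ an expression. The
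normal forms can be chosen such that the recursion for $\Sol^\sigma_{X=e}$
terminates. For every such choice, $X\notin\occ(\Sol^\sigma_{X=e})$ and
\[\sigma X=e~\equiv~\sigma X=\Sol^\sigma_{X=e}.\]
\end{theorem}

\section{Relation to fixed-point iteration}\label{sec:iteration}
Gau\ss-elimination works with any expression that solves the equation at hand. If
we do not insist on $\Sol$, then normal forms, clauses and formulas
(\ref{eq:cond}) can all be dispensed with.

A \textit{line} is an expression $c{\cdot}X+f$ with $c>0$ and $X\notin\occ(f)$. A
\textit{test} is an expression that takes no values other than $\pm\infty$. By a
\textit{combination} we mean an expression built with $\wedge$ and $\vee$.
\begin{lemma}\label{la:atoms}
Every expression is equal to a combination of lines, tests and expressions without
$X$.
\end{lemma}
Only the lines can keep fixed-point iteration from terminating. However, $\mu F$
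depends only on the pre-fixed points of $F$, and $\nu F$ only on the post-fixed
points. We may therefore replace a line $\ell=c{\cdot}X+f$ by a \textit{step} that
shares these points with it:
\[
\ell^\mu=(k^\mu\wedge\eqninf(X))\vee\eqinf(f),\qquad\ell^\nu=k^\nu\vee\eqinf(X).
\]
For $c<1$ we take $k^\mu=k^\nu=\frac{1}{1-c}{\cdot}f$. For $c\geq1$ we take the tests
\[
k^\mu=\cond{(f+(c-1){\cdot}X)}{-\infty}{\infty},\qquad
k^\nu=\conda{(f+(c-1){\cdot}X)}{-\infty}{\infty}.
\]
Write $e$ as in Lemma~\ref{la:atoms} and replace each line $\ell$ by $\ell^\sigma$.
The result $e^\sigma$ is a combination of expressions without $X$ and some number
$n$ of tests.
\begin{theorem}\label{tm:iteration}
Let $s_0$ be $-\infty$ if $\sigma=\mu$ and $\infty$ if $\sigma=\nu$, and let
$s_{i+1}=e^\sigma[X:=s_i]$. Then $X\notin\occ(s_{n+1})$ and
$\sigma X=e~\equiv~\sigma X=s_{n+1}$.
\end{theorem}
For instance, iteration on $\mu X=(X+1)\vee0$ yields $-\infty,0,1,2,\ldots$. The
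step for $X+1$ is equal to $\eqninf(X)$, and iteration on $\eqninf(X)\vee0$ yields
$-\infty,0,\infty$. For the line $X=1{\cdot}X+0$ we find $X^\mu=-\infty$ and
$X^\nu=\infty$, which is the elimination rule for BESs.

\section{Conclusions and outlook}
The elimination theorem for RESs rests on monotonicity, the totality of the order,
and the rearrangement (\ref{eq:line}). Lemmas \ref{la:context} and \ref{la:switch}
use only monotonicity and hold in every complete lattice, so they can be reused
for equation systems over other domains.

Nothing here improves the worst-case cost of Gau\ss-elimination, and both
constructions can produce very large expressions. It would be interesting to know
whether the construction of Section~\ref{sec:iteration}, with shared
subexpressions, does better in practice.

\begin{thebibliography}{9}
\bibitem{AN01}
Andr\'e Arnold and Damian Niwi\'nski.
\newblock {\em Rudiments of $\mu$-calculus}.
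\newblock North-Holland, 2001.

\bibitem{GGS16}
Silvio Ghilardi, Maria Jo\~ao Gouveia, and Luigi Santocanale.
\newblock Fixed-point elimination in the intuitionistic propositional calculus.
\newblock In {\em FoSSaCS 2016}. Springer, 2016. arXiv:1601.00402.

\bibitem{GW23}
Jan Friso Groote and Tim A.C. Willemse.
\newblock Real equation systems with alternating fixed-points.
\newblock In {\em CONCUR 2023}, LIPIcs, pages 28:1--28:17, 2023.
\newblock Numbers refer to the full version with proofs, arXiv:2307.07455.

\bibitem{Mader95}
Angelika Mader.
\newblock Modal $\mu$-calculus, model checking and Gau{\ss} elimination.
\newblock In {\em TACAS '95}, volume 1019 of {\em LNCS}, pages 72--88. Springer, 1995.

\bibitem{MS17}
Matteo Mio and Alex Simpson.
\newblock {\L}ukasiewicz $\mu$-calculus.
\newblock {\em Fundam. Informaticae}, 150(3-4):317--346, 2017.

\bibitem{NP24}
Thomas Neele and Jaco van de Pol.
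\newblock Operations on fixpoint equation systems.
\newblock {\em Log. Methods Comput. Sci.}, 20(3):5:1--5:32, 2024.

\bibitem{Ruitenburg84}
Wim Ruitenburg.
\newblock On the period of sequences $(A^n(p))$ in intuitionistic propositional
calculus.
\newblock {\em J. Symb. Log.}, 49(3):892--899, 1984.

\bibitem{Tarski55}
Alfred Tarski.
\newblock A lattice-theoretical fixpoint theorem and its applications.
\newblock {\em Pacific J. Math.}, 5(2):285--309, 1955.
\end{thebibliography}

\appendix
\section{Proofs for Sections 2 to 4}\label{sec:proofs}
Each result is recalled before its proof. Together they form the complete proof of
Theorem~\ref{tm:main}.

\begin{restate}{Lemma \ref{la:distr}}
An expression with one hole distributes over $\wedge$, over $\vee$, and over the
branches of a conditional.
\end{restate}
\begin{proof}
Under a fixed valuation, the value of $C[g]$ is a monotonic function of the value
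of $g$. Such a function preserves the minimum and the maximum of two elements,
because they are comparable. This gives the first two identities. The third follows
from them by distinguishing the two outcomes of the guard.
\end{proof}

\begin{restate}{Lemma \ref{la:simple}}
An expression without conditionals has a simple normal form of either kind.
\end{restate}
\begin{proof}
As $\wedge$ and $\vee$ distribute over each other, it suffices to build the
expression from linear ones with $\wedge$ and $\vee$. We use structural induction.
Variables and constants are linear, and $\eqinf(e)=e+-\infty$. For $c{\cdot}e$,
$e+e'$ and $\eqninf(e)$, Lemma~\ref{la:distr} reduces the claim to linear
arguments. Multiples and sums of linear expressions are linear after collecting
summands, using $c{\cdot}\eqninf(Y)=\eqninf(Y)=\eqninf(Y)+\eqninf(Y)$. Finally, a
sum exceeds $-\infty$ iff it is $\infty$ or all its summands exceed $-\infty$. So
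for a linear $t$ with constant $d$,
\[
\eqninf(t)=(t+-\infty)\vee\Big(\eqninf(d)\wedge\bigwedge_{Y\in\occ(t)}\eqninf(Y)\Big),
\]
in which $\eqninf(d)$ is a constant.
\end{proof}

\begin{restate}{Lemma \ref{la:context}}
If $s$ solves $\sigma X=e$, then $\sigma X=e~\equiv~\sigma X=s$.
\end{restate}
\begin{proof}
By induction on the length of $\mathcal{F}$, the valuation $\sem{\mathcal{F}}\eta$
agrees with $\eta$ outside $\bnd(\mathcal{F})$ and is monotonic in $\eta$. Indeed,
in Definition~\ref{def:res} the function $A$, and with it $\sigma A$, grows with
$\eta$.

Take $\eta$ and $\mathcal{F}$ with $X\notin\bnd(\mathcal{F})$, and put
$\zeta_r=\sem{\mathcal{F}}(\eta[X:=r])$. We must show that $\sigma A=\sigma B$ for
the monotonic functions $A(r)=\zeta_r(e)$ and $B(r)=\zeta_r(s)$. Since
$\zeta_r(X)=r$ and $s$ solves the equation,
\[A(r)=e_{\zeta_r}(r)\quad\textrm{and}\quad B(r)=\sigma e_{\zeta_r}.\]
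Let $\sigma=\mu$; the other case is dual. If $A(r)\leq r$, then $r$ is a pre-fixed
point of $e_{\zeta_r}$, so $B(r)\leq r$. Hence $\mu B\leq\mu A$. For $r=\mu B$ we
have $r=B(r)=\mu e_{\zeta_r}$, so $A(r)=r$. Hence $\mu A\leq\mu B$.
\end{proof}

\begin{restate}{Lemma \ref{la:clause}}
Expressions (\ref{eq:mu}) and (\ref{eq:nu}) solve the equations for their clauses.
\end{restate}
\begin{proof}
Neither expression contains $X$. Fix $\eta$, let $m$, $f_j$ and $U$ stand for their
values, and regard the clause and $T$ as monotonic functions $F(r)$ and $T(r)$ of
the value $r$ of $X$. Note that $\ell_j$ is $\infty$ at $r=\infty$ and
$-\infty+f_j$ at $r=-\infty$. At a real $r$ it is $\infty$ if $c'_j=1$, and
$c_jr+f_j$ otherwise.

\textit{Minimal fixed-point.} If some $f_j$ is $\infty$, then $\mu F$ and
(\ref{eq:mu}) are both $\infty$. Otherwise $F(-\infty)=m$, so for $m=-\infty$ both
are $-\infty$. In the remaining case $-\infty$ is not a pre-fixed point,
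$U>-\infty$, and (\ref{eq:mu}) has the value $\cond{T(U)}{U}{\infty}$. For real $r$,
\[F(r)\leq r\quad\textrm{iff}\quad U\leq r\textrm{ and }T(r)\leq0.\]
This follows from (\ref{eq:line}) if all $c'_j$ are $0$, and otherwise both sides
are false. If any real $r$ satisfies the right-hand side, then $U$ is the least that
does. So $\mu F=U$ if $U$ is real and $T(U)\leq0$, and $\mu F=\infty$ otherwise.
This is the value $\cond{T(U)}{U}{\infty}$.

\textit{Maximal fixed-point.} We have $F(\infty)=m$, so for $m=\infty$ both $\nu F$
and (\ref{eq:nu}) are $\infty$. Otherwise $\infty$ is not a post-fixed point,
$U<\infty$, and (\ref{eq:nu}) has the value $\conda{T(U)}{-\infty}{U}$. For real $r$
the terms with $c'_j=1$ impose no condition, so by (\ref{eq:line}),
\[F(r)\geq r\quad\textrm{iff}\quad U\geq r\textrm{ and }T(r)\geq0.\]
As before, $\nu F=U$ if $U$ is real and $T(U)\geq0$, and $\nu F=-\infty$ otherwise.
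This is the value $\conda{T(U)}{-\infty}{U}$.
\end{proof}

\begin{restate}{Lemma \ref{la:switch}}
Let $L\leq H$ be monotonic, and let $F$ be $H$ on an upward closed set $P$ and $L$
elsewhere. Then $\sigma F=\sigma H$ if $P$ contains $\mu L$ (for $\sigma=\mu$) or
$\nu H$ (for $\sigma=\nu$), and $\sigma F=\sigma L$ otherwise.
\end{restate}
\begin{proof}
The function $F$ is monotonic and $L\leq F\leq H$, so $\mu L\leq\mu F\leq\mu H$. If
$\mu L\notin P$, then $\mu L$ is a fixed-point of $F$, so $\mu F=\mu L$. If
$\mu L\in P$, then $\mu F\in P$, so $\mu F$ is a fixed-point of $H$ and
$\mu F=\mu H$. For $\nu$, reverse the order, exchange $L$ and $H$, and take the
complement of $P$.
\end{proof}

\begin{restate}{Theorem \ref{tm:main}}
The recursion for $\Sol^\sigma_{X=e}$ can be made to terminate, and whenever it
does, $X\notin\occ(\Sol^\sigma_{X=e})$ and
$\sigma X=e~\equiv~\sigma X=\Sol^\sigma_{X=e}$.
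\end{restate}
\begin{proof}
\textit{Termination.} We show by induction on the number of conditionals in $e$ that
$e$ equals a normal form on which the recursion can be completed. If there are
none, Lemma~\ref{la:simple} applies. Otherwise, write $e$ as
$C[\condx{e_1}{e_2}{e_3}]$ with no conditional in $e_1$, and let $N_1$ be a simple
normal form of $e_1$. The expressions $C[e_2]$, $C[e_3]$, $C[e_2\wedge e_3]$ and
$C[e_2\vee e_3]$ have fewer conditionals than $e$, so they equal normal forms $N_2$,
$N_3$, $N_\wedge$ and $N_\vee$ as required. By Lemma~\ref{la:distr},
\[e=\condx{N_1}{N_2}{N_3},\qquad N_2\wedge N_3=N_\wedge,\qquad N_2\vee N_3=N_\vee.\]
So all recursive calls for $\condx{N_1}{N_2}{N_3}$ can be completed.

\textit{Correctness.} By Lemma~\ref{la:context} it suffices to show that
$\Sol^\sigma_{X=e}$ solves $\sigma X=e$. We use induction on the recursion. Passing
to an equal normal form does not change $e_\eta$. For a simple normal form the claim
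follows from Lemma~\ref{la:clause} and (\ref{eq:lattice}).

For $e=\condx{e_1}{e_2}{e_3}$, the expressions (\ref{eq:cond}) do not contain $X$
by the induction hypothesis. Fix $\eta$. The function $e_\eta$ is of the form in
Lemma~\ref{la:switch}, with
\[
\begin{array}{llll}
L=(e_2\wedge e_3)_\eta,&H=(e_3)_\eta,&P=\{r\mid(e_1)_\eta(r)>0\}&
\textrm{for }\Rightarrow,\\
L=(e_2)_\eta,&H=(e_2\vee e_3)_\eta,&P=\{r\mid(e_1)_\eta(r)\geq0\}&
\textrm{for }\rightarrow.
\end{array}
\]
Each formula in (\ref{eq:cond}) substitutes some value $r$ in $e_1$, and its outcome
depends on whether $r\in P$. The induction hypothesis, (\ref{eq:lattice}) and
$\sigma L\leq\sigma H$ give the following values under $\eta$.
\[
\begin{array}{c|lll}
&r&\textrm{outcome if }r\notin P&\textrm{outcome if }r\in P\\\hline
\mu,\Rightarrow&S_2\wedge S_3=\mu L\quad&S_2\wedge S_3=\mu L&S_3=\mu H\\
\mu,\rightarrow&S_2=\mu L&S_2=\mu L&S_2\vee S_\vee=\mu H\\
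\nu,\Rightarrow&S_3=\nu H&S_\wedge\wedge S_3=\nu L&S_3=\nu H\\
\nu,\rightarrow&S_2\vee S_3=\nu H&S_2=\nu L&S_2\vee S_3=\nu H
\end{array}
\]
By Lemma~\ref{la:switch}, the outcome in each row is $\sigma e_\eta$.
\end{proof}

\section{Proofs for Section \ref{sec:iteration}}
\begin{restate}{Lemma \ref{la:atoms}}
Every expression equals a combination of lines, tests and expressions without $X$.
\end{restate}
\begin{proof}
We use structural induction. The variable $X$ equals a line, other variables and
constants do not contain $X$, and $\eqinf(e)$ and $\eqninf(e)$ are tests. The
conditionals are combinations of their branches and a test:
\[
\begin{array}{l}
\cond{e_1}{e_2}{e_3}=((\cond{e_1}{-\infty}{\infty})\vee e_2)\wedge e_3,\\
\conda{e_1}{e_2}{e_3}=e_2\vee((\conda{e_1}{-\infty}{\infty})\wedge e_3).
\end{array}
\]
Multiplication and addition distribute over combinations by Lemma~\ref{la:distr}.
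Multiplication preserves each of the three kinds. A sum is a test if one of its
summands is, and otherwise it equals a line or does not contain $X$.
\end{proof}

\begin{restate}{Theorem \ref{tm:iteration}}
$X\notin\occ(s_{n+1})$ and $\sigma X=e~\equiv~\sigma X=s_{n+1}$.
\end{restate}
\begin{proof}
No $s_i$ contains $X$, so by Lemma~\ref{la:context} it suffices to show
$\eta(s_{n+1})=\sigma e_\eta$. Fix $\eta$ and read expressions as functions of $X$.

A line $\ell$ and its step $\ell^\mu$ have the same pre-fixed points. Both have the
pre-fixed point $\infty$, and both equal $\eqinf(f)$ at $-\infty$. On the reals
$\ell^\mu=k^\mu$, because $f=\infty$ implies $k^\mu=\infty$, and (\ref{eq:line})
applies. Likewise, $\ell$ and $\ell^\nu$ have the same post-fixed points. Both have
the post-fixed point $-\infty$, both are $\infty$ at $\infty$, and on the reals
$\ell^\nu=k^\nu$ and (\ref{eq:line}) applies. The pre- and post-fixed points of a
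minimum or maximum are unions or intersections of those of its arguments. Hence
$\sigma e_\eta=\sigma F$ for $F=(e^\sigma)_\eta$.

Let $\sigma=\mu$; the other case is dual. The values $r_i=\eta(s_i)$ satisfy
$r_{i+1}=F(r_i)$, so by induction $r_i\leq r_{i+1}\leq\mu F$. Along this sequence
each of the $n$ tests changes its value at most once. Hence for some $i\leq n$ all
tests agree at $r_i$ and $r_{i+1}$, which gives $F(r_{i+1})=F(r_i)=r_{i+1}$. So
$r_{n+1}=r_{i+1}=\mu F$.
\end{proof}

\end{document}
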